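\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mah}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries A nearly optimal Mahler inequality for complex norms on $\C^2$}
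\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex version of Mahler's problem asks whether the polydisc has the least volume product among unit balls of complex norms. We study its first nontrivial case. For the unit ball $K$ of any complex norm on $\C^2$, we prove
\[
\vol(K)\vol(K^\circ)\geq 0.97\cdot\frac{\pi^4}{6},
\]
where $\pi^4/6$ is the volume product of the bidisc. The sharp Mahler inequality in $\R^4$ only gives the factor $0.657\ldots$ in place of $0.97$. We also prove the expected bound $\pi^4/6$ itself whenever the Banach--Mazur distance to $\ell^2_2$ is at most $1.378$, the largest possible distance being $\sqrt2=1.414\ldots$. The expected bound is not established for the remaining distances. Both results come from a family of linear inequalities between the two volumes, proved by an explicit certificate on the two-dimensional sphere.
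\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

By a \emph{complex body} in $\C^n$ we mean the closed unit ball $K$ of a complex norm. Its polar and its volume product are
\[
K^\circ=\{y\in\C^n:|\la x,y\ra|\leq1\text{ for all }x\in K\},
\qquad
\Mah(K)=\vol(K)\vol(K^\circ),
\]
where $\vol$ is the Lebesgue measure of $\R^{2n}$. The set $K^\circ$ is also the polar of $K$ in the real sense, and $\Mah$ is invariant under invertible linear maps.

Mahler \cite{Mah39} conjectured that the volume product of a symmetric convex body in $\R^N$ is at least $4^N/N!$, its value on the cube. This was obtained up to an exponential factor by Bourgain and Milman \cite{BoM87}, and with the factor $(\pi/4)^{N-1}$ by Kuperberg \cite{Kup08}. The case $N=3$ is due to Iriyeh and Shibata \cite{IrS20} (see also \cite{CLXX26}), and a proof in all dimensions appeared in the recent preprint \cite{OAI26}. We refer to \cite{FMZ23} for a survey.

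The cube is not a complex body, and the real inequality does not identify the minimum over complex bodies. The natural candidate is the polydisc $\D^n$, which leads to the question whether
\begin{equation}
\label{eq-problem}
\Mah(K)\geq\Mah(\D^n)=\frac{(2\pi^2)^n}{(2n)!}
\end{equation}
for every complex body $K$ in $\C^n$. If the norm depends only on the moduli of the coordinates, \eqref{eq-problem} follows from the weighted form of Saint-Raymond's inequality \cite{SaR81}. To our knowledge, the general case is open for every $n\geq2$. For $n=2$, the best general estimate that we know is the real one, namely
\[
\Mah(K)\geq\frac{32}{3}=0.657\ldots\cdot\frac{\pi^4}{6}.
\]

Let $\B$ be the Euclidean unit ball of $\C^2$. For a complex body $K$ in $\C^2$, let $d(K)$ be the least number $d$ such that $\B\subset TK\subset d\,\B$ for some $T\in\mathrm{GL}_2(\C)$. By the complex form of John's theorem \cite{Tom89}, we always have $d(K)\leq\sqrt2$. We prove the following.

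\begin{thm}
\label{thm-main}
Let $K$ be a complex body in $\C^2$.
\begin{enumerate}
\item We have $\Mah(K)\geq 0.97\cdot\dfrac{\pi^4}{6}$.
\item If $d(K)^2\leq\dfrac{\sqrt6}{\sqrt[3]{12}-1}$, and in particular if $d(K)\leq1.378$, then $\Mah(K)\geq\dfrac{\pi^4}{6}$.
\end{enumerate}
\end{thm}

Numerically, the minimum of $\Mah$ over complex bodies in $\C^2$, which was known to lie between $10.66$ and $16.24$, now lies between
\[
15.74\quad\text{and}\quad16.24.
\]
We stress that this falls short of a complete solution of \eqref{eq-problem} for $n=2$. A loss of at most three percent remains possible for the bodies with $1.378<d(K)\leq\sqrt2$. This range contains the bidisc and its polar.

Theorem~\ref{thm-main} is deduced from an inequality which is linear in the two volumes.

\begin{thm}
\label{thm-annulus}
Let $1\leq r\leq2$ and let $K$ be a complex body with $\B\subset K\subset\sqrt r\,\B$. Set
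\begin{equation}
\label{eq-def-abg}
a=\frac{\vol(K)}{\vol(\B)},
\qquad
b=\frac{r^2\vol(K^\circ)}{\vol(\B)},
\qquad
g(s)=\Big(\frac rs\Big)^{4/3}\frac{s+2}{3}.
\end{equation}
Then, for every $p\in[1,r]$,
\begin{equation}
\label{eq-annulus}
b\geq g(p)+g'(p)(a-p).
\end{equation}
\end{thm}

For $r=p=2$, this reads $5a+9b\geq22$. The bidisc has $a=2$ and $b=4/3$, so it gives equality.

\paragraph{Approach of the paper.}
A complex norm on $\C^2$ is described by one function $\sigma$ on the sphere $\Sp^2$. Its convexity forces a field $S$ of symmetric $2\times2$ matrices, built from the first two derivatives of $\sigma$, to be positive, and the volume of the polar body is an integral of $\det S$. We find two vector fields whose divergences involve $S$ only through $\det S$ and one nonnegative quadratic expression. Multiplying them by two arbitrary functions of $\sigma$ yields a large family of integral identities. These two functions then play the role of dual variables: once they satisfy three scalar inequalities, they certify \eqref{eq-annulus}. We give such a pair in closed form. No computer assistance is needed.

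Two ingredients have classical sources. The field $S$ is twice the Schouten tensor of the conformal metric determined by $\sigma$, and integration by parts against its cofactor is a standard device for Newton tensors, see \cite{Rei73} and \cite{Via00}. Lower bounds for the sum of the areas of a planar convex set and of its polar, under an inclusion in a disc, go back to Florian \cite{Flo95}.

\paragraph{Structure of the paper.}
Section~\ref{sec-smooth} reduces Theorem~\ref{thm-annulus} to smooth norms. In Section~\ref{sec-sphere}, we express both volumes as integrals over $\Sp^2$. The integral identity is established in Section~\ref{sec-identity}. Section~\ref{sec-certificate} constructs the certificate and proves Theorem~\ref{thm-annulus}. Theorem~\ref{thm-main} is derived in Section~\ref{sec-product}.

\section{Reduction to smooth norms}
\label{sec-smooth}

We write $|x|$ for the Euclidean norm and $h$ for the norm whose unit ball is $K$. Thus $h$ is the support function of $K^\circ$, and the inclusions $\B\subset K\subset\sqrt r\,\B$ mean that
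\begin{equation}
\label{eq-bounds-h}
r^{-1/2}|x|\leq h(x)\leq|x|,\qquad x\in\C^2.
\end{equation}

\begin{lemma}
\label{lem-smooth}
A complex norm satisfying \eqref{eq-bounds-h} is the uniform limit on $\Sp^3$ of complex norms which satisfy \eqref{eq-bounds-h} and are of class $C^\infty$ on $\C^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $(\rho_j)$ be smooth probability densities on $\mathrm U(2)$ whose supports shrink to the identity, and put
\[
h_j(x)=\int_{\mathrm U(2)}h(Ux)\rho_j(U)\dd U.
\]
Each $h_j$ is a complex norm satisfying \eqref{eq-bounds-h}, and $h_j\to h$ uniformly on $\Sp^3$. Fix $x_0\in\Sp^3$. The function
\[
V\mapsto h_j(Vx_0)=\int_{\mathrm U(2)} h(Ux_0)\rho_j(UV^{-1})\dd U
\]
is smooth, and $V\mapsto Vx_0$ is a submersion of $\mathrm U(2)$ onto $\Sp^3$. Hence $h_j$ is smooth on $\Sp^3$, and therefore on $\C^2\setminus\{0\}$ by homogeneity.
\end{proof}

Both $\vol(K)$ and $\vol(K^\circ)$ are continuous under this convergence. Consequently, in Sections~\ref{sec-sphere} to~\ref{sec-certificate}, we may and do assume that $h$ is smooth away from the origin and satisfies \eqref{eq-bounds-h}.

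\section{The two volumes as integrals on the sphere}
\label{sec-sphere}

Let $\Sp^2$ be the unit sphere of $\R^3$, with its round metric and its uniform probability measure $\omega$. Let $\varpi\colon\Sp^3\to\Sp^2$ be the Hopf map. Its fibres are the great circles $\{\e^{\ii\theta}\xi\}$, and it sends the uniform probability measure of $\Sp^3$ to $\omega$. It is a Riemannian submersion when the metric of $\Sp^2$ is multiplied by $1/4$.

Since $h$ is constant on the fibres, there is a smooth function $\sigma$ on $\Sp^2$ such that
\[
h(\xi)=\e^{-\sigma(\varpi(\xi))/2},\qquad\xi\in\Sp^3.
\]
All differential operators applied to $\sigma$ refer to the round metric of radius one. We put
\begin{equation}
\label{eq-def-szS}
s=\e^\sigma,\qquad X=\nabla\sigma,\qquad z=1+|X|^2,\qquad
S=(2-z)\I+2X\otimes X-2\nabla^2\sigma.
\end{equation}
Here $S$ is a symmetric endomorphism of the tangent plane at each point.

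\begin{prop}
\label{prop-sphere}
At every point of $\Sp^2$, we have $S\geq0$ and
\begin{equation}
\label{eq-triangle}
1\leq z\leq s\leq r.
\end{equation}
Moreover, the numbers $a$ and $b$ of \eqref{eq-def-abg} are given by
\begin{equation}
\label{eq-volumes}
a=\int_{\Sp^2}s^2\dd\omega,
\qquad
b=\int_{\Sp^2}\frac{r^2}{s^2}\det S\dd\omega.
\end{equation}
\end{prop}

\begin{proof}
In polar coordinates, $\vol(K)/\vol(\B)$ is the mean of $h^{-4}$ on $\Sp^3$. This is the formula for $a$.

Fix $\xi\in\Sp^3$ and a unit vector $E_1$ which is orthogonal to $\xi$ in the Hermitian sense. Put $E_2=\ii E_1$ and $E_3=\ii\xi$. Then $(E_1,E_2,E_3)$ is an orthonormal basis of the tangent space of $\Sp^3$ at $\xi$. The vectors $e_j=\frac12\varpi_*E_j$, for $j=1,2$, form an orthonormal basis of the tangent plane of $\Sp^2$. Let $\sigma_j$ and $\sigma_{jk}$ be the components of $\nabla\sigma$ and $\nabla^2\sigma$ in this basis. We have
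\begin{equation}
\label{eq-first-derivatives}
\mathrm dh(E_j)=-h\sigma_j\quad(j=1,2),\qquad \mathrm dh(E_3)=0.
\end{equation}

We now compute the Hessian $\mathcal H$ of the restriction of $h$ to $\Sp^3$. Horizontal geodesics of $\Sp^3$ project onto geodesics of $\Sp^2$, travelled at twice the speed. Hence, for $j,k\in\{1,2\}$,
\[
\mathcal H(E_j,E_k)=4\nabla^2\big(\e^{-\sigma/2}\big)(e_j,e_k)=h(\sigma_j\sigma_k-2\sigma_{jk}).
\]
The fibres are geodesics along which $h$ is constant, so $\mathcal H(E_3,E_3)=0$. The vector field $\xi\mapsto\ii\xi$ annihilates $h$, and its covariant derivative in a horizontal direction $E$ is $\ii E$. Therefore $\mathcal H(E,E_3)=-\mathrm dh(\ii E)$. Together with \eqref{eq-first-derivatives}, this gives
\begin{equation}
\label{eq-matrix}
\mathcal H+h\I=h
\begin{bmatrix}
1+\sigma_1^2-2\sigma_{11}&\sigma_1\sigma_2-2\sigma_{12}&\sigma_2\\
\sigma_1\sigma_2-2\sigma_{12}&1+\sigma_2^2-2\sigma_{22}&-\sigma_1\\
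\sigma_2&-\sigma_1&1
\end{bmatrix}.
\end{equation}
In the bracketed matrix, the Schur complement of the last diagonal entry is
\[
\begin{bmatrix}
1+\sigma_1^2-\sigma_2^2-2\sigma_{11}&2\sigma_1\sigma_2-2\sigma_{12}\\
2\sigma_1\sigma_2-2\sigma_{12}&1+\sigma_2^2-\sigma_1^2-2\sigma_{22}
\end{bmatrix}=S.
\]
The left-hand side of \eqref{eq-matrix} is the restriction to the tangent space of the Euclidean Hessian of the convex function $h$. It is therefore positive semidefinite. We conclude that $S\geq0$ and that $\det(\mathcal H+h\I)=h^3\det S$.

A convex body in $\R^4$ with smooth support function $h$ has volume $\frac14\int_{\Sp^3}h\det(\mathcal H+h\I)$. This is classical when $\mathcal H+h\I$ is positive definite \cite[Sections 2.5 and 5.3]{Sch14}, and the general case follows by replacing $h$ with $h+\varepsilon|\cdot|$ and letting $\varepsilon\to0$. Thus $\vol(K^\circ)/\vol(\B)$ is the mean of $h^4\det S=s^{-2}\det S$, which is the formula for $b$.

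It remains to check \eqref{eq-triangle}. The inequality $s\leq r$ is part of \eqref{eq-bounds-h}, and $z\geq1$ is obvious. The Euclidean gradient of $h$ at $\xi$ belongs to $K^\circ$, which is contained in $\B$. Its radial component is $h(\xi)$. By \eqref{eq-first-derivatives}, its squared length is $h^2(1+|X|^2)=z/s$. Hence $z\leq s$.
\end{proof}

\section{An integral identity}
\label{sec-identity}

To bound $b$ from below, we compare the integrand in \eqref{eq-volumes} with a divergence. Introduce
\[
\tau=\tr S,\qquad \widetilde S=\tau\I-S,\qquad \beta=\la\widetilde SX,X\ra.
\]
In dimension two, $\widetilde S$ has the same eigenvalues as $S$, and $\widetilde SS=(\det S)\I$. In particular, Proposition~\ref{prop-sphere} implies
\begin{equation}
\label{eq-positive}
\beta\geq0\quad\text{and}\quad\det S\geq0.
\end{equation}

\begin{lemma}
\label{lem-divergence}
The vector fields
\[
U=\frac{z+2}{3}X+\widetilde SX
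\quad\text{and}\quad
W=X+\frac1z\widetilde SX
\]
satisfy
\begin{equation}
\label{eq-div-UW}
\dv U=\frac{z^2+2}{3}+\frac43\beta-\det S,
\qquad
\dv W=1-\frac{\det S}{z^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $H=\nabla^2\sigma$. By \eqref{eq-def-szS},
\begin{equation}
\label{eq-H}
H=X\otimes X+\tfrac12\big((2-z)\I-S\big).
\end{equation}
Taking the trace, and then applying $H$ to $X$, we obtain
\begin{equation}
\label{eq-divX}
\dv X=\Delta\sigma=1-\frac\tau2,
\qquad
\nabla z=2HX=zX-SX.
\end{equation}
Since $\la SX,X\ra=\tau(z-1)-\beta$, it follows that
\begin{equation}
\label{eq-gradz}
\la\nabla z,X\ra=(z-\tau)(z-1)+\beta,
\qquad
\la\nabla z,\widetilde SX\ra=z\beta-(z-1)\det S.
\end{equation}

Next, $\tau=2-2\Delta\sigma$ gives $\widetilde S=(z-2\Delta\sigma)\I-2X\otimes X+2H$. We have $\dv(X\otimes X)=(\Delta\sigma)X+HX$. As the sphere has curvature one, the Ricci identity gives $\dv H=\nabla\Delta\sigma+X$. Therefore
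\[
\dv\widetilde S
=\nabla z-2\nabla\Delta\sigma-2(\Delta\sigma)X-2HX+2\nabla\Delta\sigma+2X
=\tau X.
\]
By \eqref{eq-H}, we also have $\tr(\widetilde SH)=\beta+\frac12(2-z)\tau-\det S$. Hence
\begin{equation}
\label{eq-divSX}
\dv(\widetilde SX)=\tau(z-1)+\tr(\widetilde SH)=\frac{z\tau}{2}+\beta-\det S.
\end{equation}

Combining \eqref{eq-divX}, \eqref{eq-gradz} and \eqref{eq-divSX}, we find
\begin{align*}
\dv U&=\frac{z+2}{3}\Big(1-\frac\tau2\Big)+\frac{(z-\tau)(z-1)+\beta}{3}+\frac{z\tau}{2}+\beta-\det S,\\
\dv W&=1-\frac\tau2+\frac1z\Big(\frac{z\tau}{2}+\beta-\det S\Big)-\frac{z\beta-(z-1)\det S}{z^2}.
\end{align*}
In both lines the terms containing $\tau$ cancel, and \eqref{eq-div-UW} follows.
\end{proof}

Let $\varphi$ and $\chi$ be continuous, piecewise $C^1$ real functions on $[1,r]$. For $1\leq z\leq s\leq r$, define
\begin{align}
\label{eq-def-c}
c(s,z)&=\frac{z^2+2}{3}\varphi(s)+\frac{(z+2)(z-1)}{3}s\varphi'(s)+\chi(s)+(z-1)s\chi'(s),\\
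\label{eq-def-gamma}
\gamma(s,z)&=\frac43\varphi(s)+s\varphi'(s)+\frac sz\chi'(s).
\end{align}
At the finitely many break points, any value may be assigned to the derivatives.

\begin{prop}
\label{prop-identity}
With $s$ and $z$ the functions defined in \eqref{eq-def-szS}, we have
\begin{equation}
\label{eq-identity}
\int_{\Sp^2}\Big(\varphi(s)+\frac{\chi(s)}{z^2}\Big)\det S\dd\omega
=\int_{\Sp^2}\big(c(s,z)+\gamma(s,z)\beta\big)\dd\omega.
\end{equation}
\end{prop}

\begin{proof}
The vector field $Y=\varphi(s)U+\chi(s)W$ is Lipschitz, so its divergence has integral zero. Almost everywhere, the gradients of $\varphi(s)$ and $\chi(s)$ are $s\varphi'(s)X$ and $s\chi'(s)X$. The break points are harmless, because the gradient of a Lipschitz function vanishes almost everywhere on each of its level sets. Moreover,
\[
\la U,X\ra=\frac{(z+2)(z-1)}{3}+\beta,
\qquad
\la W,X\ra=z-1+\frac\beta z.
\]
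Lemma~\ref{lem-divergence} now shows that, almost everywhere,
\[
\dv Y=c(s,z)+\gamma(s,z)\beta-\Big(\varphi(s)+\frac{\chi(s)}{z^2}\Big)\det S.
\qedhere
\]
\end{proof}

\section{An explicit certificate for the linear inequality}
\label{sec-certificate}

We now choose $\varphi$ and $\chi$. Put $w(s)=(r/s)^{4/3}$, so that
\begin{equation}
\label{eq-g}
g(s)=w(s)\frac{s+2}{3},
\qquad
g'(s)=-w(s)\frac{s+8}{9s}.
\end{equation}
The function $g$ is a positive combination of $s^{-1/3}$ and $s^{-4/3}$. It is thus convex and strictly decreasing. Fix $p\in[1,r]$ and set
\begin{equation}
\label{eq-lambda-mu}
\lambda=-g'(p)=w(p)\frac{p+8}{9p},
\qquad
\mu=g(p)+\lambda p=w(p)\frac{4p+14}{9}.
\end{equation}
With this notation, \eqref{eq-annulus} reads $b\geq\mu-\lambda a$. Define
\begin{equation}
\label{eq-certificate}
\varphi(s)=\min\{w(s),3\lambda\},
\qquad
\chi(s)=
\begin{cases}
\mu-\lambda s-\varphi(s)\dfrac{s+2}{3}&\text{if }s\leq p,\\[1ex]
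0&\text{if }s\geq p.
\end{cases}
\end{equation}
Since $p+8\geq3p$, we have $w(p)\leq3\lambda$. Hence $\varphi(p)=w(p)$, and the two expressions for $\chi(p)$ agree. So $\varphi$ and $\chi$ are continuous and piecewise $C^1$. At a break point, we use the derivatives of the formulas valid on its right, all of which make sense on $(0,\infty)$.

\begin{lemma}
\label{lem-certificate}
For $1\leq z\leq s\leq r$, the functions \eqref{eq-certificate} satisfy
\begin{equation}
\label{eq-three}
\varphi(s)+\frac{\chi(s)}{z^2}\leq\frac{r^2}{s^2},
\qquad
\gamma(s,z)\geq0,
\qquad
c(s,z)\geq\mu-\lambda s^2.
\end{equation}
\end{lemma}

\begin{proof}
Note first that $w(s)\leq r^2/s^2$, since $s\leq r$. We distinguish two cases.

\medskip\noindent\emph{Case 1: $w(s)\leq3\lambda$.} Here $\varphi=w$ and $s\varphi'=-\frac43w$. The function $k(s)=g(s)+\lambda s-\mu$ is convex, and attains its minimum value $0$ at $p$. We have $\chi=-k$ to the left of $p$ and $\chi=0$ to the right of $p$. Consequently, $\chi(s)\leq0$ and $\chi'(s)\geq0$. The first inequality of \eqref{eq-three} follows, and so does the second one, because $\gamma(s,z)=s\chi'(s)/z$.

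For the third inequality, \eqref{eq-def-c} becomes
\[
c(s,z)=w(s)\frac{14-4z-z^2}{9}+\chi(s)+(z-1)s\chi'(s).
\]
This is a concave function of $z$, so it suffices to examine $z=1$ and $z=s$. Let $m=k+\chi$. This function vanishes to the left of $p$ and equals $k$ to the right of $p$. Thus $m(s)\geq0$ and $m'(s)\geq0$, and
\begin{equation}
\label{eq-g-plus-chi}
g(s)+\chi(s)=\mu-\lambda s+m(s).
\end{equation}
For $z=1$, we use $w(s)=g(s)-w(s)(s-1)/3$ and \eqref{eq-g-plus-chi} to get
\[
c(s,1)-\mu+\lambda s^2=m(s)+(s-1)\Big(\lambda s-\frac{w(s)}{3}\Big)\geq0,
\]
since $w(s)\leq3\lambda\leq3\lambda s$. For $z=s$, we observe from \eqref{eq-g} that
\[
w(s)\frac{14-4s-s^2}{9}=g(s)+s(s-1)g'(s).
\]
Then \eqref{eq-g-plus-chi} gives
\[
c(s,s)-\mu+\lambda s^2=m(s)+s(s-1)m'(s)\geq0.
\]

\medskip\noindent\emph{Case 2: $w(s)>3\lambda$.} Then $s<p$, and near $s$ we have
\[
\varphi=3\lambda,\qquad\chi(s)=\mu-2\lambda(s+1).
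\]
Substitution in \eqref{eq-def-c} and \eqref{eq-def-gamma} yields
\[
c(s,z)-\mu+\lambda s^2=\lambda(z-s)^2\geq0,
\qquad
\gamma(s,z)=2\lambda\Big(2-\frac sz\Big)\geq0,
\]
where the last inequality uses $s\leq r\leq2$.

We are left with the first inequality of \eqref{eq-three}. If $\chi(s)\leq0$, it follows from $3\lambda<w(s)\leq r^2/s^2$. If $\chi(s)>0$, its left-hand side is at most $3\lambda+\chi(s)=\lambda+\mu-2\lambda s$, and it is enough to show that
\begin{equation}
\label{eq-last}
\frac{r^2}{s^2}+2\lambda s\geq\lambda+\mu.
\end{equation}
We have $r^2=w(p)^{3/2}p^2$ and $w(p)\geq1$. By the arithmetic-geometric mean inequality and \eqref{eq-lambda-mu},
\[
\frac{r^2}{s^2}+\lambda s+\lambda s
\geq3(r^2\lambda^2)^{1/3}
=3w(p)^{7/6}\Big(\frac{p+8}{9}\Big)^{2/3}
\geq3w(p).
\]
On the other hand, since $1\leq p\leq2$,
\[
\lambda+\mu=w(p)\Big(3+\frac{4(p-1)(p-2)}{9p}\Big)\leq3w(p).
\]
This proves \eqref{eq-last}.
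\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-annulus}]
By Lemma~\ref{lem-smooth}, we may assume that the norm is smooth. By \eqref{eq-triangle}, Lemma~\ref{lem-certificate} applies at every point of $\Sp^2$. Using \eqref{eq-volumes}, \eqref{eq-positive} and \eqref{eq-identity}, we obtain
\begin{align*}
b&\geq\int_{\Sp^2}\Big(\varphi(s)+\frac{\chi(s)}{z^2}\Big)\det S\dd\omega
=\int_{\Sp^2}\big(c(s,z)+\gamma(s,z)\beta\big)\dd\omega\\
&\geq\int_{\Sp^2}(\mu-\lambda s^2)\dd\omega
=\mu-\lambda a.\qedhere
\end{align*}
\end{proof}

\section{Lower bounds for the volume product}
\label{sec-product}

We return to arbitrary complex bodies. The passage from \eqref{eq-annulus} to the product $ab$ uses the symmetry between a body and its polar.

\begin{prop}
\label{prop-product}
Let $1\leq r\leq2$, and suppose that $t\in[1,r]$ satisfies
\begin{equation}
\label{eq-condition-t}
r^4(t+2)^3\geq27t^7.
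\end{equation}
Then every complex body $K$ in $\C^2$ with $d(K)^2\leq r$ satisfies
\[
\Mah(K)\geq\frac{\pi^4}{4r^2}\min\Big\{t^2,\frac{r(4r+5)}{r+8}\Big\}.
\]
\end{prop}

\begin{proof}
After a linear change of variables, we have $\B\subset K\subset\sqrt r\,\B$. With the notation \eqref{eq-def-abg}, we have $a,b\geq1$, and $\vol(\B)=\pi^2/2$ gives
\[
\Mah(K)=\frac{\pi^4}{4r^2}\,ab.
\]
The body $\sqrt r\,K^\circ$ also lies between $\B$ and $\sqrt r\,\B$, and replacing $K$ with it exchanges $a$ and $b$. So we may suppose that $a\geq b$. Condition \eqref{eq-condition-t} says that $g(t)\geq t$. We also note that $s\mapsto sg(s)$ is increasing on $[1,\infty)$, as its logarithmic derivative is
\[
\frac1{s+2}-\frac1{3s}=\frac{2(s-1)}{3s(s+2)}.
\]

Assume first that $a\leq r$. Theorem~\ref{thm-annulus} with $p=a$ gives $a\geq b\geq g(a)$. This forces $a\geq t$, since $a<t$ would imply $g(a)>g(t)\geq t>a$. Hence
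\[
ab\geq ag(a)\geq tg(t)\geq t^2.
\]

Assume now that $a>r$. Theorem~\ref{thm-annulus} with $p=r$ gives $b\geq\ell(a)$, where
\[
\ell(x)=\frac{r+2}{3}-\frac{r+8}{9r}(x-r).
\]
This affine function takes the value $1$ at $x_1=r(4r+5)/(r+8)$, and $x_1\geq r$. If $a\geq x_1$, then $ab\geq a\geq x_1$. If $r<a<x_1$, the concavity of $x\mapsto x\ell(x)$ gives
\[
ab\geq a\ell(a)\geq\min\{r\ell(r),x_1\}.
\]
Finally, $r\ell(r)=rg(r)\geq tg(t)\geq t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
1. By John's theorem, Proposition~\ref{prop-product} applies to every $K$ with $r=2$. Take $t=1.60832$. Then
\[
16(t+2)^3>751.68>751.58>27t^7,
\]
so \eqref{eq-condition-t} holds. Moreover,
\[
\frac{r(4r+5)}{r+8}=2.6>t^2>2.58669>0.97\cdot\frac83.
\]
Consequently, we have $\Mah(K)\geq\frac{\pi^4}{16}\cdot0.97\cdot\frac83=0.97\cdot\frac{\pi^4}{6}$.

2. Take
\[
r=\frac{\sqrt6}{\sqrt[3]{12}-1},
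\qquad
t=\frac{2}{\sqrt[3]{12}-1}.
\]
From $2.2894<\sqrt[3]{12}<2.2895$ and $2.4494<\sqrt6<2.4495$, we get $1.378^2<r<1.9$ and $1<t<r$. We have
\[
t^2=\frac23r^2
\quad\text{and}\quad
(t+2)^3=12t^3,
\]
so that \eqref{eq-condition-t} holds with equality. The inequality $r(4r+5)/(r+8)\geq\frac23r^2$ is equivalent to $2r^2+4r\leq15$, which is true since $r<1.9$. Proposition~\ref{prop-product} therefore gives
\[
\Mah(K)\geq\frac{\pi^4}{4r^2}\cdot\frac23r^2=\frac{\pi^4}{6}.\qedhere
\]
\end{proof}

\begin{remark}
For $r=2$, the expected inequality is $ab\geq8/3$. The curve $b=g(a)$ and the hyperbola $ab=8/3$ both pass through the point $(2,4/3)$ given by the bidisc. Their slopes at this point are $-5/9$ and $-2/3$. The curve thus lies below the hyperbola immediately to the left of this point, and the last three percent cannot be recovered from Theorem~\ref{thm-annulus} alone.
\end{remark}

\end{document}
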